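# Global generalized synchronization without a coupling threshold in networks of different time-delay systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that global generalized synchronization (GS) of structurally different time-delay systems generically has no coupling threshold. Take any strongly connected network, any delays and any positive coupling strength. For an open and dense set of nonlinearities, every node is a $C^\infty$ function of the exponentially fading past of any one node, and all solutions approach this relation exponentially. For a residual set, the states of any two nodes are also related by a homeomorphism on the global attractor. Strong connectivity is necessary. An explicit stability condition, sharp for all-to-all coupling, covers prescribed nonlinearities.

---

Interacting systems in physiology, ecology and engineering often differ in structure and contain delayed feedback. They cannot synchronize identically, but the state of one may determine the states of the others. This is generalized synchronization (GS), which is well understood for a drive and a response [1,2].

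For mutually coupled time-delay systems, Senthilkumar, Suresh, Lakshmanan and Kurths [3] reported a transition through partial GS to a smooth global GS manifold as the coupling increases. Their evidence consisted of auxiliary-system simulations with up to ten nodes, supported by a Krasovskii–Lyapunov condition for each replica. A sequel [4] added nearest-neighbour tests and details on nodes of different orders. Moskalenko *et al.* [5] described network GS as the determination of all nodes by one arbitrary node, and also located its onset numerically. The GS relation may involve the past of that node [6], and the auxiliary-system test has been disputed for mutual coupling [7]. None of these works proves that the smooth transformation exists.

The closest rigorous results concern observability. Takens-type theorems perturb the observable [8,9] or a finite-dimensional system [10]. Joly [11] showed that one cell generically distinguishes the trajectories of a strongly connected, self-dependent network of ordinary differential equations. He perturbs the dependence of each cell on all its inputs, and hence the coupling itself. His theorem does not cover delays or a prescribed linear coupling, and it provides no attracting smooth transformation.

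In this Letter we prove the existence, smoothness and global attraction of the transformation for networks of any size. The coupling is fixed and may be arbitrarily weak. Only the scalar feedback functions are generic. We also obtain, for this class, the equivalence and predictability that were left open in [3].

We consider the network of [3], with the gains absorbed into $f_i$:

$$\dot x_i=-\alpha_ix_i+f_i(x_i(t-\tau_i))-\varepsilon\sum_{j=1}^NG_{ij}x_j .\tag{1}$$

Here $\alpha_i,\tau_i,\varepsilon>0$. The Laplacian $G$ has zero row sums and need not be symmetric. For $i\ne j$ we have $G_{ij}\le0$, and $G_{ij}<0$ means a link $j\to i$.

Put $A=-\mathrm{diag}(\alpha_i)-\varepsilon G$, which is a stable matrix by Gershgorin's theorem. If $d_{ij}$ is the length of a shortest path from $j$ to $i$, then

$$(A^m)_{ij}=0\quad(m<d_{ij}),\qquad (A^{d_{ij}})_{ij}\neq0 .\tag{2}$$

Let $\mathcal F$ be the space of $f=(f_1,\dots,f_N)$ whose derivatives of every order $\ge0$ are bounded, with uniform convergence of each derivative. It is a complete metric space containing the Mackey–Glass and Ikeda nonlinearities. A *residual* set contains a countable intersection of open dense sets, and is therefore dense.

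The state $x_i[t]$ of node $i$ is its history over the last $\tau_i$ time units. The network state is $x[t]\in X=\prod_iC[-\tau_i,0]$. We use maximum norms and put $\tau=\max\tau_i$. A solution defined and bounded on $\mathbb R$ is called *complete*. The states of complete solutions form the global attractor $\mathcal A$.

By variation of constants, complete solutions are bounded in $C^2$ in terms of $A$ and $\|f\|_{C^1}$. Any sequence of them thus has a subsequence converging locally in $C^1$ to a complete solution. This remains true if $\varepsilon$ and $f$ vary and converge, the latter in $C^1$. Likewise, late time translates of any forward solution accumulate only on complete solutions. We refer to these facts as *compactness*.

We distinguish two forms of GS from a node $r$. *Static GS* means that $x_r[t]$ determines $x[t]$ on $\mathcal A$. The projection of $\mathcal A$ to node $r$ is then a homeomorphism onto its image. If this holds for every $r$, then $x_j[t]=h_{jr}(x_r[t])$ with homeomorphisms $h_{jr}$. All nodes are then mutually predictable and have conjugate dynamics.

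*Smooth GS* means that there are a $C^\infty$ map $H:C_b(-\infty,0]\to\mathbb R^N$ and constants $C,\gamma>0$ such that

$$|H(y)-H(y')|\le C\sup_{\theta\le0}e^{\gamma\theta}|y(\theta)-y'(\theta)|\tag{3}$$

and every solution satisfies

$$x(t)-H\big(x_r(t+\cdot)\big)=O(e^{-\gamma t}),\tag{4}$$

with zero error for complete solutions. Initial functions are continued to the left as constants. The graph of $H$ is the GS manifold.

**Theorem.** *Fix $G$, $\alpha_i$ and $\tau_i$.*

*(a) Let the network be strongly connected, and fix any $\varepsilon>0$. Smooth GS holds from every node for all $f$ in an open dense set $\mathcal U\subset\mathcal F$. Static GS holds from every node for a residual set of $f$, and for every real-analytic $f\in\mathcal U$. In these last two cases, one node on an arbitrarily short time interval determines a complete solution.*

*(b) Let the network be strongly connected. For a residual set of $f$, both forms of GS hold from every node for all $\varepsilon$ in an open subset of $(0,\infty)$ of full measure.*

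*(c) If the network is not strongly connected, then for each $\varepsilon$ both forms fail from some node on a nonempty open set of $f$.*

The proof rests on one criterion. A *deviation* $z$ of a complete solution $x$ is either a difference $x-y$ with $y$ complete, or a *variation*, that is, a solution on $\mathbb R$ of the equation linearized along $x$ that is bounded on $(-\infty,0]$. In both cases

$$\dot z_i=(Az)_i+b_i(t)z_i(t-\tau_i).\tag{5}$$

Here $b_i(t)$ is the mean of $f_i'$ between $y_i(t-\tau_i)$ and $x_i(t-\tau_i)$, with $y=x$ for a variation. The criterion is

$$(\mathrm P_r):\quad\text{every deviation with }z_r=0\text{ on }(-\infty,0]\text{ is zero.}$$

First, consider $N=2$, or more generally a linear array with end node 1. If $z_1=0$ on $(-\infty,0]$, the first equation of (5) gives $z_2=0$ there, the second gives $z_3=0$, and so on. Hence $(\mathrm P_1)$ holds for every $f$ and every $\varepsilon>0$.

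If $f$ is real analytic, complete solutions are analytic in time by Nussbaum's theorem [12]. Then $x_r$ on any interval determines its whole past, so $(\mathrm P_r)$ implies static GS.

We now show, in three steps, that **$(\mathrm P_r)$ implies smooth GS** for any network and any $f\in\mathcal F$.

*Step 1: a linear estimate.* There is $L>0$ such that every solution $\xi$ of the equation linearized along a complete solution, with arbitrary initial state $\xi[0]$, obeys

$$|\xi(L)|\le\tfrac14\|\xi[0]\|+L\max_{[0,L]}|\xi_r| .\tag{6}$$

Suppose instead that $\xi^m$ violates (6) for $L=m$, and normalize $\max_{[0,m]}|\xi^m|=1$. Then $\max_{[0,m]}|\xi_r^m|<1/m$ and $\|\xi^m[0]\|<4|\xi^m(m)|$.

If the maxima occur at an unbounded sequence of times, call these times $t_m$. Otherwise Gronwall's inequality bounds $\|\xi^m[0]\|$ from below, and we take $t_m=m$. In either case, along a subsequence, $t_m\to\infty$ and $|\xi^m(t_m)|\ge c>0$. Translating by $t_m$ and passing to the limit gives a nonzero variation that contradicts $(\mathrm P_r)$.

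*Step 2: a contracting recursion.* For the solution with initial state $u$, put $S(u)=x(L)$ and $\Omega(u)=x_r|_{[0,L]}$. By the method of steps, both maps are smooth, with bounded derivatives of every positive order.

Fix $u\in\mathcal A$. By (6), each component of $DS(u)\varphi$ is a linear functional of the pair $(\varphi,\psi)=(\varphi,D\Omega(u)\varphi)$, bounded by $\frac14\|\varphi\|+L\|\psi\|$. Extend it to all pairs by the Hahn–Banach theorem. The parts acting on $\psi$ form a bounded linear map $K:C[0,L]\to\mathbb R^N$ with $\|DS(u)-KD\Omega(u)\|\le\frac14$.

We can therefore cover $\mathcal A$ by finitely many closed balls $B(u_n,\rho_n)$ such that $S-K_n\Omega$ is $\frac12$-Lipschitz on $B(u_n,4\rho_n)$. Choose smooth 1-Lipschitz functions $\kappa_n:\mathbb R\to[-4\rho_n,4\rho_n]$, equal to the identity on $[-3\rho_n,3\rho_n]$ and constant near $\pm\infty$. Apply them pointwise, a standard cutoff in spaces of continuous functions, and set

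$$R_n(u)=(S-K_n\Omega)\big(u_n+\kappa_n\circ(u-u_n)\big).$$

This map is globally $\frac12$-Lipschitz, and $S=K_n\Omega+R_n$ on $B(u_n,3\rho_n)$.

The correct ball can be selected from $x_r$ alone. Put $\rho=\min\rho_n$. There are $\eta>0$ and finitely many sampling times in some interval $[-T,0]$, with sampling map $\pi$, such that complete solutions satisfy

$$|\pi x_r-\pi y_r|<2\eta\ \Longrightarrow\ \|x[0]-y[0]\|<\rho .$$

Otherwise we could use the first $m$ nonpositive rationals and $\eta=1/m$, and compactness would contradict $(\mathrm P_r)$.

Let $C_n$ be the compact set of values $\pi x_r$ over complete solutions with $x[0]\in B(u_n,\rho_n)$. Choose smooth $\chi_n\ge0$, supported in the open $\eta$-neighbourhood of $C_n$, whose sum is at most 1 and equals 1 near $\bigcup C_n$. Let $\kappa$ be a smooth compactly supported map of $\mathbb R^N$, equal to the identity on all the sets $K_n\Omega(B(u_n,3\rho_n))$. For $y\in C[-T,L]$ define

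$$\Psi(y,u)=\sum_n\chi_n(\pi y)\big[\kappa(K_ny|_{[0,L]})+R_n(u)\big].$$

The map $\Psi$ and all its derivatives are bounded, and $\Psi$ is $\frac12$-Lipschitz in $u$.

Suppose a solution $x$ is sufficiently close to a complete one on $[-T-\tau,0]$. Then $\sum\chi_n(\pi x_r)=1$, and $\chi_n(\pi x_r)\ne0$ forces $x[0]\in B(u_n,3\rho_n)$. Consequently

$$x(t+L)=\Psi\big(x_r(t+\cdot),x[t]\big)\tag{7}$$

holds for all $t$ on complete solutions, and for all large $t$ on every solution.

*Step 3: the transformation.* Given $y\in C_b(-\infty,0]$, consider

$$w(t+L)=\Psi\big(y(t+\cdot),w[t]\big),\qquad t\le-L .$$

This is a fixed-point equation in $C_b((-\infty,0],\mathbb R^N)$ for a $\frac12$-contraction that is smooth in $(y,w)$. Its unique solution depends smoothly on $y$. Put $H(y)=w(0)$.

Choose $\gamma$ with $e^{\gamma(L+\tau)}=3/2$. In the weighted norm of (3), differences satisfy $\|\Delta w\|\le C'\|\Delta y\|+\frac34\|\Delta w\|$, which proves (3).

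By uniqueness, $w(t)=H(x_r(t+\cdot))$ obeys the recursion with input $x_r$ at all times. It therefore equals $x$ when $x$ is complete. For any other solution, (7) eventually gives

$$|x(t)-w(t)|\le\tfrac12\max_{[t-L-\tau,\,t-L]}|x-w|,$$

which proves (4).

Next, we show that **$(\mathrm P_r)$ holds on an open dense set** for ring, star, all-to-all and all other strongly connected configurations.

*Openness.* Let $(f^m,\varepsilon^m)\to(f,\varepsilon)$, with deviations $z^m$ violating $(\mathrm P_r)$. Put $M_m=\sup_{t\le0}|z^m(t)|>0$. Move the time origin into the past so that $|z^m(0)|\ge M_m/2$.

Along a subsequence, $x^m\to x$, $y^m\to y$ and $z^m/M_m\to\zeta$. The limit solves (5), with $\zeta(0)\ne0$ and $\zeta_r=0$ on $(-\infty,0]$. If $x=y$, then $\zeta$ is a variation. Otherwise it is a multiple of $x-y$. Thus the limit also violates $(\mathrm P_r)$.

*Marked nonlinearities.* For density, we give each $f_j$ weak singularities that can be recognized at every node. That singularities travel through delay systems while gaining smoothness is familiar from numerical analysis [13]. Here their exponents serve as labels.

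Fix $f^0\in\mathcal F$, an integer $k\ge N+3$, a finite set $\Lambda\subset\mathbb R$, and pairwise distinct numbers $s_{ja}\in(k,k+1)$. Put

$$f_j(u)=f_j^0(u)+\nu\sum_{a\in\Lambda}\chi(u-a)|u-a|^{s_{ja}},\tag{8}$$

where $\nu>0$ and $\chi$ is a smooth bump equal to 1 near 0. Complete solutions are then $C^{k+1}$. Call $t$ a *crossing* of $x_j$ if $x_j(t)\in\Lambda$ and $\dot x_j(t)\ne0$. We claim:

(M) *If a deviation $z$ of $x$ has $z_r=0$ on an open interval $I$, then $z_j=0$ at every crossing of $x_j$ in $I-\tau_j$.*

To prove it, we use one-sided expansions $\sum_{p<\omega}c_ph^p+O(h^\omega)$ as $h\downarrow0$, of integer order $\omega\le2k-2$. The exponents $p$ are the nonnegative integers and the numbers $s_{ja}+m$ with integer $m\ge-1$. These are all distinct, so the coefficients are unique. Two rules apply.

The product of two fractional powers is $O(h^{2k-2})$. Hence products and smooth functions of expandable functions are expandable. The resulting coefficient of $h^{s+m}$ is a linear combination of the original coefficients of $h^{s+m'}$, with the same $s$ and $m'\le m$.

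Also, if $\phi\in C^{k+1}$, $\phi(0)=0$ and $\phi'(0)=v$, then

$$\begin{aligned}|\phi|^s&=|v|^sh^sQ_1(h)+O(h^{2k-2}),\\ \operatorname{sgn}(\phi)|\phi|^{s-1}&=\operatorname{sgn}(v)|v|^{s-1}h^{s-1}Q_2(h)+O(h^{2k-2}),\end{aligned}\tag{9}$$

with polynomials satisfying $Q_1(0)=Q_2(0)=1$. For $v\neq0$ this follows from Taylor's formula, and for $v=0$ from $\phi=O(h^2)$.

At every time $t$, both $x(t+h)$ and any variation have expansions of order 1. If they have expansions of order $\omega$ at all times, so do the right-hand sides of (1) and (5), and integration raises the order by one. Thus expansions of order $2k-2$ exist at all times.

Fix $j$ and $a$, and write $s=s_{ja}$. Let $c_i^m(t)$ be the coefficient of $h^{s+m}$ in $x_i(t+h)$. Integration never produces $h^{s-1}$, so $c_i^{-1}=0$. Comparing coefficients in (1) gives

$$(s+m+1)c_i^{m+1}=\sum_lA_{il}c_l^m+D_i^m+\delta_{ij}\sigma^m .\tag{10}$$

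Here $D_i^m(t)$ is a linear combination of the delayed coefficients $c_i^{m'}(t-\tau_i)$ with $m'\le m$. The sources $\sigma^m(t)$ vanish unless $x_j(t-\tau_j)=a$. In that case (9) gives $\sigma^{-1}=0$ and $\sigma^0=\nu|v|^s$, where $v=\dot x_j(t-\tau_j)$.

Taking $m=-1$ gives $c_i^0=0$. Induction then yields, at all times,

$$c_i^{m+1}=\frac{(A^m)_{ij}\,\sigma^0}{(s+1)\cdots(s+m+1)},\qquad0\le m\le d_{ij}.\tag{11}$$

Indeed, the case $m=0$ is (10). For $1\le m\le d_{ij}$ we have $i\ne j$, and the earlier cases together with (2) give $D_i^m=0$. Moreover, $A_{il}\ne0$ implies $d_{lj}\ge m-1$, so the induction hypothesis applies to each term of the sum. All exponents used are below $k+N+1\le2k-2$.

By (2) and (11), the coefficient $c_r^{d_{rj}+1}(t)$ is nonzero exactly when $x_j$ crosses $a$ at time $t-\tau_j$. Two complete solutions that agree at node $r$ on $I$ therefore cross the same levels at the same times in $I-\tau_j$. This proves (M) for differences.

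The coefficients $\tilde c_i^m$ of a variation obey the same recursion, with two changes. The term $D_i^m$ also contains the coefficients $c_i^{m'}(t-\tau_i)$, $m'\le m$, which vanish in the range needed. The source now starts one order earlier, with

$$\tilde\sigma^{-1}=\nu s\operatorname{sgn}(v)|v|^{s-1}z_j(t-\tau_j).$$

The same induction gives $\tilde c_i^m=(A^m)_{ij}\tilde\sigma^{-1}/[s\cdots(s+m)]$ for $0\le m\le d_{ij}$. Taking $i=r$ and $m=d_{rj}$ completes the proof of (M).

*Return to smooth nonlinearities.* Let $\mathcal B_n$ consist of those $f\in C_b^1$ for which there are $\varepsilon\in[1/n,n]$, nodes $r,j$, a complete solution $x$ and a deviation $z$ with

$$\sup_{t\le0}|z|\le n,\qquad z_r=0\text{ on }[-\tfrac1n,\tfrac1n],\qquad|\dot x_jz_j|(-\tau_j)\ge\tfrac1n .$$

By compactness, $\mathcal B_n$ is closed in $C_b^1$.

Suppose $f\in\mathcal B_n$ and $\|f-f^0\|_{C^1}\le1$. The bounds on $x,\dot x,\ddot x,z,\dot z$ give $R$ and $\delta\in(0,1/n)$, independent of this $f$, with two properties. We have $|x|\le R$, and within distance $\delta$ of $-\tau_j$ we have $|\dot x_j|\ge\delta$ and $z_j\neq0$. During that time $x_j$ sweeps an interval of length at least $2\delta^2$.

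Take $\Lambda$ to be $\delta^2/2$-dense in $[-R,R]$. Such a sweep then contains a crossing, so (M) shows that the function (8) lies outside $\mathcal B_n$ for all small $\nu$. Since $\mathcal B_n$ is closed, a sufficiently fine mollification also lies outside it. That mollification belongs to $\mathcal F$ and is arbitrarily $C^k$-close to $f^0$.

As $k$ can be arbitrarily large, $\mathcal F\setminus\mathcal B_n$ is open and dense. Hence $\mathcal R=\mathcal F\setminus\bigcup_n\mathcal B_n$ is residual. By time translation, for $f\in\mathcal R$, every $\varepsilon>0$ and all $r,j$,

$$z_r=0\text{ on an open interval }I\ \Longrightarrow\ \dot x_jz_j=0\text{ on }I-\tau_j .\tag{12}$$

*Unique continuation.* Suppose that, for a given deviation, (12) holds with the stronger conclusion $z_j=0$, and that some $z_r$ vanishes on an interval. Let $\Sigma$ be the set of nonnegative integer combinations of the delays. Iterating the implication gives a time $t_0$ such that all of $z$ vanishes on $t_0-\Sigma$.

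For $h\ge0$ put $M(h)=\sup_{\theta\in\Sigma}|z(t_0-\theta+h)|$, which is locally bounded. Since $\Sigma+\tau_i\subset\Sigma$, equation (5) gives $M(h)\le C\int_0^hM$. Hence $M=0$, and $z\equiv0$.

This argument applies to the variation $z=\dot x$. So if $x$ is not an equilibrium, each $\dot x_j$ is nonzero on a dense set. The stronger conclusion then holds for all its deviations. We have shown that, for $f\in\mathcal R$, *a deviation of a nonconstant complete solution is zero as soon as one component vanishes on an interval.*

*Equilibria.* The remaining case requires the following condition, whose second half is a Hautus-type observability test.

(E) *Distinct equilibria differ in every coordinate. At each equilibrium, every nonzero mode $e^{\lambda t}v$ of the linearized equation with $\operatorname{Re}\lambda\ge0$ has all $v_i\ne0$.*

Variations at an equilibrium lie in the finite-dimensional space of exponential-polynomial solutions with $\operatorname{Re}\lambda\ge0$ [14, Ch. 7]. The elements with $z_r\equiv0$ form a subspace invariant under $d/dt$. If it is nonzero, it contains a complex mode with $v_r=0$. Thus $f\in\mathcal R$ together with (E) implies $(\mathrm P_r)$ for all $r$, and also static GS from any short interval.

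Condition (E) is open in $(f,\varepsilon)$. Indeed, equilibria and characteristic roots with $\operatorname{Re}\lambda\ge0$ stay bounded, so violations pass to the limit. If two equilibria sharing a coordinate merge, their normalized difference tends to a forbidden mode with $\lambda=0$.

To prove density, add $(p_i+q_iu)\chi_0(u)$ to $f_i$. Choose the bump $\chi_0$ equal to 1 on an open interval containing the coordinates of all equilibria of all perturbations of size at most 1. For small $(p,q)$, an equilibrium satisfies

$$p_i=-(Ax)_i-f_i(x_i)-q_ix_i .\tag{13}$$

We show that (E) holds for almost every such $(p,q)\in\mathbb R^{2N}$.

A violation gives either two equilibria $x,x+v$ or a mode $e^{\lambda t}v$, where the support $J$ of $v$ is nonempty and proper. In both cases $(Av)_i=0$ for $i\notin J$. Some link leaves $J$, so $v$ lies in a fixed subspace of dimension at most $|J|-1$.

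For two equilibria,

$$q_j=-\frac{(Av)_j+f_j(x_j+v_j)-f_j(x_j)}{v_j},\qquad j\in J .$$

With (13), this makes $(p,q)$ a smooth function of $x$, $v$ and $(q_i)_{i\notin J}$. These are at most $2N-1$ variables, so the image has measure zero.

For a mode,

$$f_j'(x_j)+q_j=e^{\lambda\tau_j}\Big(\lambda-\frac{(Av)_j}{v_j}\Big),\qquad j\in J .$$

The right side is holomorphic in $\lambda$ and the line through $v$, that is, in at most $|J|-1$ complex variables. The image of such a map lies in countably many local complex hypersurfaces of $\mathbb C^{|J|}$ [15]. Each meets $\mathbb R^{|J|}$ in a null set, because a nonzero holomorphic function restricts to a nonzero real-analytic one. The violating $(x,q)$ thus form a null set, and so do their smooth images $(p,q)$ under (13).

Hence (E) holds on an open dense set. Its intersection with $\mathcal R$ is residual and lies in the open set $\mathcal U$ on which all $(\mathrm P_r)$ hold. This proves (a).

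For (b), let $Z_n(f)$ be the compact set of $\varepsilon\in[1/n,n]$ violating (E). Since (E) is jointly open, the set of $f$ for which $Z_n(f)$ has measure below $1/n$ is open. It is dense by Fubini's theorem in $(p,q,\varepsilon)$. Intersecting all these sets with $\mathcal R$ proves (b).

For (c), choose $r$ such that the set $U$ of nodes with a path to $r$, including $r$, is proper. Let $e$ be the indicator vector of its complement. Choose $f_i(0)=f_i'(0)=0$ for all $i$, and $f_i(1)=-(Ae)_i$, $f_i'(1)=0$ for $i\notin U$. Then $0$ and $e$ are nondegenerate equilibria and persist under perturbation. The subsystem $U$ is autonomous and has only one equilibrium near 0. The two equilibria therefore keep the same $r$th coordinate, which excludes both forms of GS. ∎

We next give an explicit condition that needs no genericity. Let $\alpha=\min\alpha_i$, $\ell=\max_i(\alpha_i-\alpha+\sup|f_i'|)$ and $P(t)=e^{-\varepsilon Gt}$. Then $(\mathrm P_r)$ holds whenever

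$$\ell\,\Theta_r<1,\qquad\Theta_r=\max_i\int_0^\infty e^{-\alpha t}\sum_{j\ne r}|P_{ij}(t)-P_{rj}(t)|\,dt .\tag{14}$$

To see this, let $z_r=0$ on $(-\infty,0]$ and put $M=\sup_{t\le0}|z|$. For $t\le0$, equation (5) reads $\dot z=-(\alpha+\varepsilon G)z+g$, with $|g|\le\ell M$ and $g_r=0$. Thus $z(t)=\int_0^\infty e^{-\alpha\theta}P(\theta)g(t-\theta)\,d\theta$. Subtracting row $r$ from row $i$ gives $M\le\ell\Theta_rM$, so $M=0$.

In a strongly connected network the rows of $P$ merge exponentially, so $\Theta_r=O(1/\varepsilon)$. For all-to-all coupling with unit weights, $P_{ij}-P_{rj}=\delta_{ij}e^{-N\varepsilon t}$ when $j\neq r$, and (14) becomes

$$\alpha+N\varepsilon>\ell .$$

This is sharp for $N\ge3$. Take $\alpha_i=\alpha$, and let $f_i(u)=(\alpha+N\varepsilon)u$ near 0, with no steeper slope elsewhere. Then $(0,\mu,-\mu,0,\dots,0)$ is an equilibrium for all small $\mu$, and GS from node 1 fails.

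The auxiliary-system test of [3] is neither sufficient nor necessary for GS as defined here, which supports the objection in [7]. On a ring with $N\ge5$, unit weights and $\alpha_i=\alpha$, let $f_i(u)=cu$ near 0 and $|f_i'|\le c$, where

$$c=\alpha+2\varepsilon\big(1-\cos(2\pi/N)\big)<\alpha+2\varepsilon .$$

Every replica converges by the Krasovskii–Lyapunov condition. Yet $x_j=\mu\sin(2\pi(j-r)/N)$ is an equilibrium with $x_r=0$ for all small $\mu$, so GS fails from every node.

Conversely, let 0 be a nondegenerate equilibrium with $f_i'(0)>\alpha_i+\varepsilon G_{ii}$ for all $i$. Every replica has a positive transverse exponent along this solution. This persists on an open set of $f$, which meets $\mathcal U$.

Finally, part (a) extends to nodes of different orders. Its proof uses only strong connectivity, the stability of $A$ and property (2), and (2) holds for almost all signed weights on a given graph. A node of order $n$ can therefore occupy $n$ indices, provided its variables interact linearly and each has its own delayed feedback. A single scalar variable then determines the whole network.

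In summary, global GS in strongly connected networks (1) is generic at every positive coupling strength, with a smooth transformation that attracts all solutions exponentially. For the exact Mackey–Glass and Ikeda nonlinearities, both forms of GS hold under (14), and at every $\varepsilon>0$ for pairs and from the ends of arrays. The transitions computed in [3,4] mark the stabilization of individual replicas, which is a different property. The transformation uses history segments, and its constants may deteriorate as $\varepsilon\to0$, so it may be hard to detect at weak coupling. We have not treated nonsmooth feedback or the nonlinear internal couplings of the Hopfield and plankton models. Whether the static homeomorphisms $h_{jr}$ are also generically smooth remains open.
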